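# Local data of elliptic curves with torsion, from two normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrios and Roy determined the Kodaira type, conductor exponent and Tamagawa number at every additive prime of every elliptic curve over $\mathbb Q$ with non-trivial torsion. We give a short proof of the whole classification that can be checked by hand. We also rederive, with corrections, their lists of curves with global Tamagawa number 1.

## 1. Previous results and what is new

By Mazur [Ma] and Kubert [Ku], the elliptic curves over $\mathbb Q$ with non-trivial torsion form finitely many explicit families $E_T$, with $T\subseteq E_T(\mathbb Q)$. The main theorem of Barrios and Roy [BR, Theorems 3.1–3.8] lists the additive primes of each family. At each one it gives the Kodaira type, the conductor exponent $f$ and the Tamagawa number $c$ in terms of the parameters.

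Theirs is the only proof of the full classification that I know. It uses:

- Barrios's determination of the minimal models and additive primes of every family [Ba];
- Papadopoulos's tables [Pa];
- Tate's algorithm after more than forty changes of variables, 26 of them for $T=C_2$;
- computer verification of the resulting valuations.

Parts were known earlier. Mulholland [Mu] tabulated types and conductors for curves with a point of order 2, and Kozuma [Ko] studied the reduction of curves with a point of order 3. The comparison of torsion with the component group is classical and is used systematically by Lorenzini [Lo]. Reading the type from the valuations of a suitable model is the viewpoint of [DD], also used in [BR]. These attributions are from memory or from [BR]; I could not search the literature.

**What is new is the proof.** Theorems 1–3 below give the complete classification, including the determination of the additive primes. There are three simplifications.

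1. We work over $\mathbb Q_p$ with two normal forms, for points of order 2 and 3. Minimality comes out of the argument and need not be known beforehand.
2. For order 2, we centre the cubic at its rational root or at the midpoint of the other two roots. Every further translation of $x$ is then $0$ or, up to sign, a power of 2. For order 3, the single translation $x\mapsto x-1$ suffices.
3. Every other family either specialises these two forms or has just one possible additive prime, where the answer can be read from its defining equation.

We use no result of [BR], [Ba] or [Pa], and no computer calculation. Section 7 lists the few places where the statements in [BR] need correction.

## 2. Conventions and standard facts

Fix a prime $p$. Write $v=v_p$, and let $z_0=z/p^{v(z)}$ be the unit part of $z\ne0$. A Weierstrass model is written $[a_1,a_2,a_3,a_4,a_6]$. *Rescaling by $u$* divides $a_i$ by $u^i$. Put $a_{i,j}=a_i/p^j \bmod p$.

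**Congruences with no stated modulus are modulo 4.** In a column for $c$, "4 iff P" means 4 if P holds and 2 otherwise. Likewise "3 iff P" means 3 if P holds and 1 otherwise.

We use three standard facts ([Ta], [S1, VII], [S2, IV.9–11]).

**(F1)** An integral model with $c_4$ or $\Delta$ a unit is minimal and semistable, of type $\mathrm I_{v(\Delta)}$. For $p=2$ this holds whenever $a_1$ is odd. An integral model with $p\mid c_4$ and $0<v(\Delta)<12$ is minimal and additive. Additive reduction at $p\ge5$ has $f=2$.

**(F2)** Suppose a model satisfies a row of the following table, and the polynomial $Q$, if one is listed, is separable over $\mathbb F_p$. Then the model is minimal and has the stated data. Valuations are lower bounds unless marked "$=$", and $N$ is the number of roots of $Q$ in $\mathbb F_p$.

| Type | $v(a_1),v(a_2),v(a_3),v(a_4),v(a_6)$ | $Q$ | $c$ | $v(\Delta)-f$ |
|---|---|---|---|---|
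| II | $1,1,1,1,{=}1$ | | 1 | 0 |
| III | $1,1,1,{=}1,2$ | | 2 | 1 |
| IV | $1,1,1,2,2$ | $X^2+a_{3,1}X-a_{6,2}$ | $1+N$ | 2 |
| $\mathrm I_0^*$ | $1,1,2,2,3$ | $X^3+a_{2,1}X^2+a_{4,2}X+a_{6,3}$ | $1+N$ | 4 |
| $\mathrm I_n^*$, $n=2j-3\ge1$ | $1,{=}1,j,j+1,2j$ | $X^2+a_{3,j}X-a_{6,2j}$ | $2+N$ | $n+4$ |
| $\mathrm I_n^*$, $n=2j-4\ge2$ | $1,{=}1,j,j,2j-1$ | $a_{2,1}X^2+a_{4,j}X+a_{6,2j-1}$ | $2+N$ | $n+4$ |
| $\mathrm{IV}^*$ | $1,2,2,3,4$ | $X^2+a_{3,2}X-a_{6,4}$ | $1+N$ | 6 |
| $\mathrm{III}^*$ | $1,2,3,{=}3,5$ | | 2 | 7 |
| $\mathrm{II}^*$ | $1,2,3,4,{=}5$ | | 1 | 8 |

These are the stopping conditions of Tate's algorithm: the bounds in each row let all earlier steps pass without a change of coordinates. The last column is Ogg's formula.

**(F3)** We have $c=[E(\mathbb Q_p):E^0]$, where $E^0$ consists of the points with non-singular reduction on a minimal model. For additive reduction, $E^0$ is a pro-$p$ group and $c\le4$. In that case, if a finite subgroup of $E(\mathbb Q_p)$ has order prime to $p$, its order divides $c$.

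## 3. A point of order 2

Every elliptic curve over $\mathbb Q_p$ with a point of order 2 has a model
$$y^2=g_1(x)=x(x^2+Ax+B),\qquad A,B\in\mathbb Z_p.$$
After rescaling it is *normalised*, meaning that $v(A)<2$ or $v(B)<4$. Put
$$h=A/2,\qquad D=h^2-B,\qquad k=v(D).$$
Then $\Delta=64B^2D$ and $c_4=16(B+4D)$. The translation $x\mapsto x-h$ gives a second model,
$$y^2=g_2(x)=(x-h)(x^2-D).$$

The family $E_{C_2}(a,b,d)$ of [BR] has $(A,B)=(2a,a^2-b^2d)$, with $d$ and $\gcd(a,b)$ squarefree. Thus $h=a$ and $D=b^2d$. Since $v(a)\ge2$ forces $v(B)\le3$, this pair is normalised unless $p=2$, $v(a)=1$ and $v(B)\ge4$. In that case use $(a/2,B/16)$.

**Theorem 1.** *Let $(A,B)$ be normalised.*

**(a)** *For odd $p$, the reduction is additive exactly when $p$ divides both $A$ and $B$. Then $f=2$, and the other data are as follows.*

| Condition | Type | $c$ |
|---|---|---|
| $v(B)=1$ | III | 2 |
| $v(B)=2$, $k$ even | $\mathrm I_{k-2}^*$ | 4 iff $D_0$ is a square mod $p$ |
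| $v(B)=2$, $k$ odd | $\mathrm I_{k-2}^*$ | 4 iff $h_0D_0$ is a square mod $p$ |
| $v(B)\ge3$, $v(A)=1$ | $\mathrm I_{2v(B)-4}^*$ | 4 |
| $v(B)=3$, $v(A)\ge2$ | $\mathrm{III}^*$ | 2 |

**(b)** *For $p=2$ and $(v(A),v(B))\ne(1,0),(2,2)$, the data are as follows.*

| Row | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|
| 1 | $v(B)=1$ | III | $5,7,8$ for $v(A)=0,1,{\ge}2$ | 2 |
| 2 | $v(B)\ge2$, $A\equiv2,3$ | $\mathrm I_{2v(B)-4}^*$ | $4+2v(A)$ | 4 iff $v(B)>2$ |
| 3 | $v(B)=3$, $A\equiv0,1$ | $\mathrm{III}^*$ | $3,7,8$ for $v(A)=0,2,{\ge}3$ | 2 |
| 4 | $v(B)\ge4$, $A\equiv1$ | $\mathrm I_{2v(B)-8}$ (semistable) | | |
| 5 | $(A,B)\equiv(1,1),(3,3)$ | II | 4 | 1 |
| 6 | $(A,B)\equiv(3,1)$ | III | 3 | 2 |
| 7 | $(A,B)\equiv(1,3)$ | IV | 2 | 3 iff $8\mid A+B$ |
| 8 | $(A,B)\equiv(0,1)$ | II | 6 | 1 |
| 9 | $(A,B)\equiv(0,3)$ | III | 5 | 2 |
| 10 | $v(B)=2$, $A\equiv1$ | $\mathrm I_1^*$ | 3 | 4 iff $8\mid A+2B_0+1$ |
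| 11 | $v(B)=2$, $8\mid A$, $B_0\equiv3$ | $\mathrm I_2^*$ | 6 | 4 iff $8\mid h+B_0+1$ |
| 12 | $v(B)=2$, $8\mid A$, $B_0\equiv1$ | $\mathrm I_3^*$ | 5 | 4 iff $h\pm(B_0+1)\equiv2 \pmod{16}$ for some sign |

**(c)** *For $p=2$ and $(v(A),v(B))=(1,0)$ or $(2,2)$, put $q=2^{\lfloor k/2\rfloor}$. The data are as follows.*

| Row | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|
| 13 | $h$ odd, $k=1$ | II | 7 | 1 |
| 14 | $h$ odd; $k=3$, or $k=2$ and $hD_0\equiv3$ | $\mathrm I_0^*$ | $k+2$ | 1 if $h\equiv1$; 2 if $h\equiv3$ |
| 15 | $h\equiv D_0\equiv1$, $k=2$ | $\mathrm I_1^*$ | 3 | 4 iff $hD_0\equiv1\pmod 8$ |
| 16 | $h\equiv D_0\equiv3$, $k=2$ | $\mathrm{IV}^*$ | 2 | 3 iff $hD_0\equiv1\pmod 8$ |
| 17 | $h\equiv3$, $k=4$ | $\mathrm{III}^*$ | 3 | 2 |
| 18 | $h\equiv3$, $k=5$ | $\mathrm{II}^*$ | 3 | 1 |
| 19 | $h\equiv3$, $k\ge6$ | $\mathrm I_{k-6}$ (semistable) | | |
| 20 | $h\equiv1$, $k\ge4$ even | $\mathrm I_{k-2}^*$ | 4 | 4 iff $D_0\equiv1$ |
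| 21 | $h\equiv1$, $k\ge5$ odd | $\mathrm I_{k-2}^*$ | 4 | 4 iff $(h-q)(2D_0-1)\equiv1\pmod 8$ |
| 22 | $h\equiv2$, $k=3$ | $\mathrm I_2^*$ | 7 | 4 iff $h_0D_0\equiv1$ |
| 23 | $h\equiv2$, $k\ge4$ even | $\mathrm I_k^*$ | 6 | 4 iff $(h-q)(D_0-1)/4\equiv0,1$ |
| 24 | $h\equiv2$, $k\ge5$ odd | $\mathrm I_k^*$ | 6 | 4 iff $h_0D_0$ or $(h_0-q)(D_0-2)$ is $1 \bmod 8$ |

**Proof.** In every additive case, $f$ follows from the type and $\Delta=64B^2D$ by (F2). So we need only find the type and $c$.

*Odd $p$.* If $p$ does not divide both $A$ and $B$, it does not divide both $B$ and $D$. Then $c_4$ or $\Delta$ is a unit.

Suppose $p$ divides $A$ and $B$. If $v(B)\neq2$, (F2) applies directly to $[0,A,0,B,0]$, with $Q=X(A_0X+B_0)$ in the $\mathrm I_n^*$ case.

If $v(B)=2$, use the second model $[0,-h,0,-D,hD]$. For $k=2$ we get $Q=(X-h/p)(X^2-D_0)$, which is separable because $v(h^2-D)=2$. For $k>2$ we have $v(h)=1$, and $Q$ is $X^2-h_0D_0$ for odd $k$ and $-h_0(X^2-D_0)$ for even $k$. This proves (a).

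*Now let $p=2$.* The rows of (b) exhaust its cases. So do those of (c), because $v(h^2)=v(B)$ forces $k>v(B)$.

The substitution $(x,y)\mapsto(x+r,y+sx+t)$ turns $y^2=g(x)$ into
$$M(r,s,t)=[\,2s,\ \tfrac12g''(r)-s^2,\ 2t,\ g'(r)-2st,\ g(r)-t^2\,].$$
We take $g=g_1$ in (b) and $g=g_2$ in (c). Every quadratic $Q$ below has the form $X^2+X+\kappa$. It is separable, and $c$ takes its larger value exactly when $\kappa$ is even.

*Rows 1–4.* Let $s\in\{0,1\}$ have the parity of $A$. Then
$$M(0,s,0)=[2s,A-s,0,B,0],$$
and $v(a_2)=1$ exactly when $A\equiv2,3$. Rows 1–3 follow from (F2). In row 2, $Q$ is $X(X^2+X+1)$ if $v(B)=2$, and $X^2+X$ otherwise. In row 4, rescaling by 2 gives an integral model with $a_1=1$.

*Rows 5–9.* For odd $A$ and for $4\mid A$ respectively, use
$$M(1,0,1)=[0,A+3,2,2A+B+3,A+B],$$
$$M(1,1,0)=[2,A+2,0,2A+B+3,A+B+1].$$
All coefficients are even, and $a_6$ and $a_4$ modulo 4 give the types. In row 7, $\kappa=(A+B)/4$.

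*Rows 13–19.* For odd and even $k$ respectively, use
$$M(0,1,0)=[2,-h-1,0,-D,hD],$$
$$M(0,1,q)=[2,-h-1,2q,-D-2q,q^2(hD_0-1)].$$

- In row 13, $v(a_6)=1$.
- In row 14, $v(a_4)\ge3$ and $v(a_6)=3$, so $Q=X^3+\frac{h+1}2X^2+1$.
- In rows 15 and 16, $a_3=4$, $v(a_4)\ge3$ and $a_6=16\kappa$ with $\kappa=(hD_0-1)/4$. The two types are distinguished by $v(a_2)$.
- In rows 17–19, $4\mid a_2$, $8\mid a_3$ and $32\mid a_6$. For $k=4$ we have $v(a_4)=3$. For $k=5$ we have $v(a_4)=v(a_6)=5$. For $k\ge6$, rescaling by 2 gives an integral model with $a_1=1$.

*Rows 10–12 and 20–24.* We treat these together. Note that $4\mid q$ when $k\ge4$. Four of the rows need an auxiliary $w\in\mathbb Z_2$.

- Row 12. The numbers $g_1(\pm2)/16=(h\pm(B_0+1))/2$ are odd with sum $h\equiv0$. Choose the unique sign for which the value $w$ satisfies $w\equiv1$.
- Row 21. Put $w=g_2(q)/q^2=(h-q)(2D_0-1)$. Then $w\equiv1$.
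- Row 23. Put $w=g_2(q)/(4q^2)=(h-q)(D_0-1)/4$.
- Row 24. For $r=0$ and $r=2q$, the values of $g_2(r)/(4q^2)$ are $h_0D_0$ and $(h_0-q)(D_0-2)$. They are odd and distinct modulo 4. Choose the unique $r$ for which the value $w$ satisfies $w\equiv1$.

| Row | $(r,s,t)$ | $M(r,s,t)$ | $2^j$ | $\kappa$ |
|---|---|---|---|---|
| 10 | $(2,1,2)$ | $[2,A+5,4,4(A+B_0+2),4(A+2B_0+1)]$ | 4 | $(A+2B_0+1)/4$ |
| 12 | $(\pm2,0,4)$ | $[0,A\pm6,8,4(\pm A+B_0+3),16(w-1)]$ | 8 | $(w-1)/4$ |
| 21 | $(q,1,q)$ | $[2,3q-h-1,2q,3q^2-D-2q(h+1),q^2(w-1)]$ | $2q$ | $(w-1)/4$ |
| 24 | $(r,0,2q)$ | $[0,3r-h,4q,3r^2-2hr-D,4q^2(w-1)]$ | $4q$ | $(w-1)/4$ |
| 11 | $(2,0,0)$ | $[0,A+6,0,4(A+B_0+3),8(h+B_0+1)]$ | 8 | $(h+B_0+1)/4$ |
| 20 | $(0,1,q)$ | $[2,-h-1,2q,-D-2q,q^2(hD_0-1)]$ | $2q$ | $(hD_0-1)/2$ |
| 22 | $(0,0,4)$ | $[0,-h,8,-D,16(h_0D_0-1)]$ | 8 | $(h_0D_0-1)/2$ |
| 23 | $(q,0,2qw)$ | $[0,3q-h,4qw,q^2(3-D_0)-2hq,4q^2w(1-w)]$ | $4q$ | $w(1-w)/2$ |

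In each line $v(a_2)=1$ and $\kappa\in\mathbb Z_2$.

In the first four lines, $a_3=2^j$, $v(a_4)>j$ and $a_6=2^{2j}\kappa$, so the type is $\mathrm I_{2j-3}^*$. In the last four, $v(a_3)\ge j$, $v(a_4)=j$ and $a_6=2^{2j-1}\kappa$, so the type is $\mathrm I_{2j-4}^*$.

In all eight, $c=4$ exactly when $\kappa$ is even, which is the stated condition. ∎

## 4. A point of order 3

Every elliptic curve over $\mathbb Q_p$ with a point of order 3 has a model
$$y^2+Axy+By=x^3,\qquad A,B\in\mathbb Z_p.$$
After rescaling it is *normalised*, which here means that $v(A)=0$ or $v(B)<3$. With $R=A^3-27B$, we have $\Delta=B^3R$ and $c_4=A(R+3B)$.

The family $E_{C_3^0}(a)$, with $a$ cubefree, has $(A,B)=(0,a)$. The family $E_{C_3}(a,b)$ is $[a,0,a^2b,0,0]$ with $a,b$ coprime. Writing $a=\ell^3d^2e$ with $de$ squarefree and rescaling by $\ell^2d$ gives the normalised pair $(\ell de,bde^2)$, with $R=de^2(a-27b)$.

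**Theorem 2.** *A normalised model is minimal. It is additive exactly when $p\mid A$ and $p\mid3B$, and then the data are as follows. When $v(B)=0$, so that $p=3$, and $v(R)>3$, define $\varepsilon=\pm1$ by $\varepsilon\equiv A_0R_0\pmod3$.*

| $v(B)$ | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|
| 1 | | IV | $1+v(R)$ | 3 |
| 2 | | $\mathrm{IV}^*$ | $v(R)$ | 3 |
| 0 | $v(R)=3$, $B-A\not\equiv\pm2\pmod9$ | II | 3 | 1 |
| 0 | $v(R)=3$, $B-A\equiv\pm2\pmod9$ | III | 2 | 2 |
| 0 | $v(R)=4$ | II | 4 | 1 |
| 0 | $v(R)=5$ | IV | 3 | 3 iff $\varepsilon=1$ |
| 0 | $v(R)=6$ | $\mathrm I_0^*$ | 2 | 1 if $\varepsilon=1$, otherwise 2 |
| 0 | $v(R)\ge7$ | $\mathrm I_{v(R)-6}^*$ | 2 | 4 iff $\varepsilon=1$ |

In the first two rows, $f=2$ if $p\ne3$. For $p=3$ they give $f=5$ if $9\mid A$, and otherwise $f=4$ and $f=3$ respectively.

**Proof.** If $p\nmid A$, then $p$ does not divide both $R$ and $3B$, so $c_4$ or $\Delta$ is a unit. If $p\mid A$ and $p\nmid3B$, then $\Delta$ is a unit. If $p$ divides $A$ and $B$, (F2) applies to $[A,0,B,0,0]$ with $Q=X(X+B_0)$.

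There remains the case $p=3$, $3\mid A$, $3\nmid B$. Completing the square and substituting $x\mapsto x-1$ gives
$$\Big[0,\ \frac{A^2-12}4,\ 0,\ \frac{6+A(B-A)}2,\ \frac{(B-A)^2-4}4\Big].\tag{1}$$
All coefficients are divisible by 3.

Suppose $v(R)=3$. The type is II unless $9\mid a_6$, that is, unless $B-A\equiv\pm2\pmod 9$. In that event $v(a_4)=1$, since otherwise $v(a_i)\ge i/3$ for all $i$, which would give $v(\Delta)\ge4$. So the type is then III.

Suppose $v(R)>3$. Then $v(A)=1$. Put $\eta=R/A^3$, so that $v(\eta)=v(R)-3$ and $\eta_0\equiv\varepsilon\pmod3$. Rescaling by the unit $A/3$ replaces $(A,B)$ by $(3,1-\eta)$. For this pair, (1) is
$$[0,\ -3/4,\ 0,\ -3\eta/2,\ \eta+\eta^2/4].$$
By (F2), the types for $v(\eta)=1$, $2$, $3$ and $v(\eta)\ge4$ are II, IV, $\mathrm I_0^*$ and $\mathrm I^*_{v(\eta)-3}$. Each quadratic $Q$ is $\pm(X^2-\varepsilon)$. The cubic is $X^3-X^2+\varepsilon$. It is separable, with no root in $\mathbb F_3$ if $\varepsilon=1$ and one root if $\varepsilon=-1$. ∎

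## 5. The remaining families

Let $a,b$ be integers not both divisible by $p$. The family $E_{C_2\times C_2}$ is $y^2=x(x+ad)(x+bd)$, with $a$ even and $d$ squarefree. The others are Kubert's curves $[a_1,a_2,a_3,0,0]$, in the homogeneous form used in [BR]:

| $T$ | $a_1$ | $a_2$ | $a_3/a_2$ |
|---|---|---|---|
| $C_4$ | $a$ | $-ab$ | $a$ |
| $C_2\times C_4$ | $a$ | $-b(a+4b)$ | $a$ |
| $C_5$ | $a-b$ | $-ab$ | $a$ |
| $C_6$ | $a-b$ | $-b(a+b)$ | $a$ |
| $C_7$ | $a^2+ab-b^2$ | $ab^2(a-b)$ | $a^2$ |
| $C_8$ | $-a^2+4ab-2b^2$ | $-b^2(a-b)(a-2b)$ | $ab$ |
| $C_9$ | $a^3+ab^2-b^3$ | $ab^2(a-b)(a^2-ab+b^2)$ | $a^3$ |
| $C_{10}$ | $a^3-2a^2b-2ab^2+2b^3$ | $-ab^3(a-b)(a-2b)$ | $a(a^2-3ab+b^2)$ |
| $C_{12}$ | $-a^4+2a^3b+2a^2b^2-8ab^3+6b^4$ | $b(a-2b)(a-b)^2(a^2-3ab+3b^2)(a^2-2ab+2b^2)$ | $a(b-a)^3$ |

Finally, the model $E_{C_2\times C_6}(a,b)$ of [BR] equals $E_{C_6}(b^2-9a^2,\,2a(5a-b))$.

For $C_4$, put $\tau=a/b$, $m=v(\tau)$, $l=v(\tau+16)$ and $\delta=(\tau(\tau+16))_0$. To compare with [BR], where $d$ is the squarefree part of $a$, note that $\tau$ and $\tau(\tau+16)$ equal $bd$ and $d(a+16b)$ up to squares.

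**Theorem 3.** *These curves are additive exactly in the following cases. A curve over $\mathbb Q$ with torsion $C_2\times C_8$ is semistable.*

| $T$ | $p$ | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|---|
| $C_2\times C_2$ | odd | $p\mid d$ | $\mathrm I^*_{2v(ab(a-b))}$ | 2 | 4 |
| | 2 | $d$ even | $\mathrm I^*_{2v(a)}$ | 6 | 4 |
| | 2 | $d$ odd, $v(a)=1$ | III | 5 | 2 |
| | 2 | $bd\equiv3$, $v(a)\ge2$ | $\mathrm I^*_{2v(a)-4}$ | 4 | 4 iff $v(a)>2$ |
| | 2 | $bd\equiv1$, $v(a)=2$ | $\mathrm I_1^*$ | 3 | 4 iff $bd+ad/2\equiv3\pmod8$ |
| | 2 | $bd\equiv1$, $v(a)=3$ | $\mathrm{III}^*$ | 3 | 2 |
| $C_4$ | any | $m>0$ odd | $\mathrm I_m^*$ | $2+l$ | 4 |
| | 2 | $m=2$ | III | 3 | 2 |
| | 2 | $m=4$, $l=5$ | $\mathrm I_0^*$ | 5 | 2 |
| | 2 | $m=4$, $l=7$ | $\mathrm I_3^*$ | 4 | 4 iff $\delta\equiv3$ |
| | 2 | $m=4$, $l\ge6$, $l\ne7$ | $\mathrm I_{l-4}^*$ | 4 | 4 iff $\delta\equiv1$ |
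| | 2 | $m\ge6$ even, $\tau_0\equiv1$ | $\mathrm I_{m-4}^*$ | 4 | 4 |
| | 2 | $m=6$, $\tau_0\equiv3$ | $\mathrm{III}^*$ | 3 | 2 |
| $C_2\times C_4$ | 2 | $v(a)=1$ or $v(a+4b)=3$ | $\mathrm I_1^*$ | 3 | 4 |
| | 2 | $v(a)\ge3$ | $\mathrm I^*_{2v(a(a+8b))-12}$ | 4 | 4 |
| $C_6$ | 2 | $v(a+b)=1$ | IV | 2 | 3 |
| | 2 | $v(a+b)=2$ | $\mathrm{IV}^*$ | 2 | 3 |
| | 3 | $v(a)=1$ | III | 2 | 2 |
| | 3 | $v(a)\ge2$ | $\mathrm I_n^*$, $n=v(a^2(a+9b))-6$ | 2 | 4 iff $n>0$ and $b\,(a+9b)_0\equiv1\pmod3$ |
| $C_2\times C_6$ | 3 | $3\mid b$ | $\mathrm I^*_{2v((b^2-9a^2)(b-9a))-6}$ | 2 | 4 |
| $C_5$ | 5 | $v(a+18b)=1$ | II | 2 | 1 |
| | 5 | $v(a+18b)\ge2$ | III | 2 | 2 |
| $C_7$ | 7 | $7\mid a+4b$ | II | 2 | 1 |
| $C_8$ | 2 | $4\mid a$ | $\mathrm I^*_{2v(a)-1}$ | 4 | 4 |
| $C_9$ | 3 | $3\mid a+b$ | IV | 3 | 3 |
| $C_{10}$ | 5 | $5\mid a+b$ | III | 2 | 2 |
| $C_{12}$ | 3 | $3\mid a$ | $\mathrm I^*_{2v(a)-1}$ | 2 | 4 |

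**Proof.** For $[a_1,a_2,a_3,0,0]$ we have $b_2=a_1^2+4a_2$, $c_4=b_2^2-24a_1a_3$ and
$$\Delta=-a_2b_2^2a_3^2+a_1(a_1^2+36a_2)a_3^3-27a_3^4.\tag{2}$$
Putting $Y=2y+a_1x+a_3$ and then substituting $x\mapsto x-a_2$ gives
$$Y^2=4x(x-a_2)^2+(a_1x+a_3-a_1a_2)^2.\tag{3}$$

### Specialisations of Theorems 1 and 2

**$C_2\times C_2$.** Apply Theorem 1 with $A=(a+b)d$, $B=abd^2$ and $D=((a-b)d/2)^2$. This pair is normalised. An odd $p$ divides both $A$ and $B$ exactly when $p\mid d$. Then part (a) gives the stated type, and $c=4$ because $D$ is a square. For $p=2$ we have $v(A)=v(d)$, and rows 1–4 and 10 apply. In row 10, $A+2B_0\equiv4+bd+ad/2\pmod8$.

**$C_4$.** The curve is isomorphic to $[\tau,-\tau,-\tau^2,0,0]$, which has $\Delta=\tau^7(\tau+16)$.

If $m>0$ is odd, rescale by $p^{(m-1)/2}$. Then $v(a_1)\ge1$, $v(a_2)=1$, $v(a_3)=(m+3)/2$ and $v(\Delta)=m+6+l$, so (F2) gives the result.

Otherwise, substituting $(x,Y)=(x_1/4,y_1/4)$ in (3) gives the form of Theorem 1 with $(A,B)=(\tau(\tau+8),16\tau^2)$. If $m\le0$, this rescales to $(1+8/\tau,16/\tau^2)$, which is semistable by part (a) or row 4. If $m>0$ is even, it rescales to
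$$A=\tau_0(\tau+8)/4,\qquad B=\tau_0^2,\qquad D=\tau_0^2\,\tau(\tau+16)/64.$$
This is semistable for odd $p$, since $B$ is a unit. For $p=2$ we have $k=m+l-6$ and $D_0\equiv\delta$, and there are three cases.

- If $m=2$, then $(A,B)\equiv(3,1)$. Use row 6.
- If $m\ge6$, then $k=m-2$ and $h\equiv D_0\equiv\tau_0$. Use rows 17, 19 and 20.
- If $m=4$, then $k=l-2$, $h\equiv\tau_0+2\pmod8$ and $v(\tau_0+1)=l-4$. For $l=5$ we get row 14 with $h\equiv3$. For even $l\ge6$ we get row 20. For odd $l\ge7$ we get row 21 with $h\equiv1\pmod8$, where $q=4$ if $l=7$ and $8\mid q$ otherwise.

**$C_2\times C_4$.** This is the $C_4$ curve with
$$\tau=\frac{a^2}{b(a+4b)},\qquad \tau+16=\frac{(a+8b)^2}{b(a+4b)}.$$
If $p\nmid a$, then $m\le0$. If $p\mid a$ and $p$ is odd, then $m$ is even. Both cases are semistable. For $p=2$ and even $a$, apply the $C_4$ rows as follows.

- If $v(a)=1$, then $m=1$.
- If $v(a)=2$, then $m=4-v(a+4b)\le1$.
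- If $v(a)=3$, then $m=4$, $l=2v(a+8b)-2\ge6$ and $\delta\equiv1$.
- If $v(a)\ge4$, then $m=2v(a)-2$ and $\tau_0\equiv1$.

**$C_6$.** The right side of (3) is $4x^3+(Ax+B)^2$ with $A=a+3b$ and $B=b^2(a+b)$. So Theorem 2 applies, with $R=a^2(a+9b)$.

The prime $p$ divides both $A$ and $B$ exactly when $p=2$ and $a+b$ is even. Then $v(B)=v(a+b)$, and the values 1 and 2 give IV and $\mathrm{IV}^*$. If $v(B)\ge3$, then $v(A)=1$, and rescaling by 2 shows that the curve is semistable.

The only other additive case is $p=3$ with $3\mid a$. There $c$ is even by (F3). If $v(a)=1$, then $v(R)=3$, so the type is III. If $v(a)\ge2$, then $v(R)\ge6$ and $\varepsilon\equiv b\,(a+9b)_0\pmod3$. This gives the stated row, with $c=2$ for $n=0$ by parity.

### Families with one possible additive prime

By (F3), the groups $C_5,C_7,C_8,C_9,C_{10}$ allow additive reduction only at $p=5,7,2,3,5$ respectively. The groups $C_{12}$ and $C_2\times C_6$ allow it only at 2 and 3. At 2 they would force $3\mid c$, contrary to the $C_4$ and $C_2\times C_2$ rows. So in each family we fix the one remaining prime.

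**$C_2\times C_6$.** Use the $C_6$ rows with parameters $\alpha=b^2-9a^2$ and $\beta=2a(5a-b)$. If $3\nmid b$, then $\alpha$ is a unit and the curve is semistable. If $3\mid b$, then $9\mid\alpha$ and $\beta$ is a unit. The identity $\alpha+9\beta=(b-9a)^2$ gives the type, and (F3) gives $c=4$.

**$C_8$.** If $a$ is odd, so is $a_1$. If $v(a)=1$, rescaling by 2 gives an integral model with odd $a_1$. Both cases are semistable.

If $4\mid a$, then $v(a_1)=v(a_2)=1$ and $j=v(a_3)=v(a)+1\ge3$. By (F2), the type is $\mathrm I^*_{2j-3}$ and $c=4$. The terms of (2) have valuations $2j+5$, $3j+3$ and $4j$. Hence $v(\Delta)=2j+5$ and $f=4$.

In the last five families $p$ is odd. Each linear factor of $a_2$ vanishes at one of $(a,b)=(0,1),(1,0),(1,1),(2,1)$, and there $a_1\in\{\pm1,\pm2\}$. By homogeneity, if $p$ divides such a factor, then $c_4\equiv a_1^4\not\equiv0\pmod p$ and the curve is semistable. *We may therefore assume that $p$ divides no linear factor of $a_2$.*

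**$C_{12}$.** The assumption says that $3\mid a$. Then $v(a_1)\ge1$, $v(a_2)=1$ and $v(a_3)=v(a)+1$. So (F2) gives the type and $c=4$, and Theorem 1(a) gives $f=2$.

**$C_9$.** The assumption says that $3\mid a+b$. Then $v(a_1)\ge1$ and $v(a_2)=v(a_3)=1$, so the type is IV and $c=3$. The terms of (2) have valuations $5$, at least $6$, and $7$. Hence $f=3$.

**$C_{10}$.** The assumption leaves $a\equiv3b$ or $a\equiv-b\pmod5$. In the first case $5\mid a_1$ and $5\nmid a_2$, so $c_4$ is a unit. In the second, $a_1\equiv b^3$ and $a_2\equiv b^6\pmod5$, and $v(a_3)=1$. Thus $5\mid b_2$, and completing the square gives $[0,b_2/4,0,a_1a_3/2,a_3^2/4]$, of type III.

**$C_5$ and $C_7$.** Formula (2) gives the usual discriminants
$$-a^5b^5(a^2+11ab-b^2),\qquad a^7b^7(b-a)^7(a^3+5a^2b-8ab^2+b^3).$$
Put $z=a+18b$ and $z=a+4b$ respectively. The last factors become
$$z^2-25bz+125b^2,\qquad z^3-7bz^2+49b^3.$$
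If $p\nmid z$, the reduction is good. If $p\mid z$, then $v(\Delta)=2$, except that $v(\Delta)=3$ for $C_5$ when $25\mid z$.

When $p\mid z$ we also have $p\mid c_4$. By homogeneity it suffices to check one pair in each family: $c_4(2,1)=5\cdot29$ and $c_4(3,1)=7\cdot967$ respectively. By (F1), the reduction is additive with $f=2$. Ogg's formula then gives type II for $v(\Delta)=2$ and type III for $v(\Delta)=3$.

**$C_2\times C_8$.** By the $C_8$ row, an additive fibre would have type $\mathrm I_n^*$ with $n\ge3$ odd. No such type occurs for $C_2\times C_2$. ∎

This completes the proof of the classification.

## 6. Global Tamagawa number one

Recall that type $\mathrm I_n$ has $c=1$ exactly when $n\le1$, or when $n$ is odd and the reduction is non-split.

**Corollary 4** (compare [BR, Theorem 1.2]). *An elliptic curve over $\mathbb Q$ with a point of order 3 has $\prod_p c_p=1$ if and only if it has a model $y^2+Axy+y=x^3$, with $A\in\mathbb Z$, such that:*

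1. *$A\not\equiv3\pmod9$, or $A\equiv21\pmod{27}$, or $A\equiv30\pmod{81}$;*
2. *for each $p\ne3$, either $v_p(A^3-27)\le1$, or this valuation is odd and $p\equiv2\pmod3$.*

**Proof.** Choose integers $(A,B)$ normalised at every prime. Rescaling by $-1$ if necessary, assume $B>0$. If $p\mid B$, then $(0,0)$ has singular reduction on a minimal model, so $c_p>1$. Hence we need $B=1$, and then $\Delta=A^3-27$.

Let $p\ne3$ divide $\Delta$. After rescaling by $A/3$, the reduction is $y^2+3xy+y=x^3$. Moving its node $(-1,1)$ to the origin gives $y^2+3xy+3x^2=x^3$. This is non-split exactly when $p\equiv2\pmod3$, which gives condition 2.

Let $p=3$. If $3\nmid A$, the reduction is good. If $A\equiv0,6\pmod9$, it has type II. If $A=3+z$ with $9\mid z$, then $R=z(27+9z+z^2)$, so $v(R)=3+v(z)$ and $\varepsilon\equiv z_0\pmod3$. By Theorem 2, $c_3=1$ exactly when $z\equiv18\pmod{27}$ or $z\equiv27\pmod{81}$. ∎

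**Corollary 5** (compare [BR, Theorem 5.2]). *An elliptic curve over $\mathbb Q$ with a point of order 2 has $\prod_pc_p=1$ if and only if it has a model $y^2=x(x^2+Ax+B)$, with $A\in\mathbb Z$, such that:*

1. *one of the following holds:*
   - *$B=1$, and $A\equiv0,1$ or $A\equiv10\pmod{16}$ or $5\le v_2(A+2)\le7$;*
   - *$B=-1$, and $A\equiv2,3$ or $A\equiv5\pmod8$;*
   - *$B=\pm16$ and $A\equiv1$;*
2. *for each odd $p$, either $v_p(A^2-4B)\le1$, or this valuation is odd and $\left(\frac{-2A}p\right)=-1$.*

**Proof.** Choose integers $(A,B)$ normalised at every prime. The model is minimal at odd primes, so as before no odd prime may divide $B$. At an odd prime dividing $D$, the reduction is then $y^2=x^2(x-h)$. This is split exactly when $-h$ is a square, which gives condition 2.

Let $p=2$. If $B$ is even, Theorem 1 gives $c_2=1$ exactly in row 4 with $v(B)=4$. If $B=\pm1$ and $A\not\equiv2$, use rows 5–9. If $B=-1$ and $A\equiv2$, then $k=1$ and $c_2=1$.

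Finally, let $B=1$ and $A\equiv2$, so that $k=v(h^2-1)\ge3$. For $h\equiv1$, we have $c_2=1$ exactly when $k=3$, that is, when $A\equiv10\pmod{16}$. For $h\equiv3$, we have $k=v(A+2)$, and $k=3,4,5,6$ give $c_2=2,2,1,1$. For $k\ge7$, the minimal model found for row 19 reduces to $y^2+xy=x^3$. This is split, so $c_2=k-6$. ∎

## 7. Corrections to the statements in [BR]

Under the substitutions given above, our results agree with the arXiv text of [BR] that I worked from, apart from evident typographical slips and the following points. I could not check whether later versions correct them.

1. For $C_2$ at $p=2$ with $v(b)=v(d)=1$ and $v(a)>1$, the conductor exponent is 8, not 7. The type is $\mathrm{III}^*$ and $v(\Delta)=15$, as [BR] also compute.
2. For $C_2\times C_2$ at $p=2$ with type $\mathrm I_0^*$, the conductor exponent is 4, not 2, since $v(\Delta)=8$.
3. In the table for $C_3^0$, the headings $c_p$ and $f_p$ are interchanged.
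4. In Theorem 1.2, where our $A$ is $\pm a$, the expressions $\pm a^3\mp27$ and $a^6\mp27a$ should be $\pm a^3-27$ and $a^6\mp27a^3$. The last condition must also allow $p=2$. For example, $A=11$ gives $\Delta=2^3\cdot163$ and global Tamagawa number 1.
5. The last row of Theorem 5.2 must allow $b^2d-a^2=\pm256$. For example, $y^2=x(x^2+9x+16)$ has minimal discriminant 17.
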